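\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\def\Th{\Theta}
\def\la{\lambda}
\def\La{\Lambda}
\def\ka{\kappa}
\def\p{\partial}
\def\w{\wedge}
\def\A{\mathcal A}
\def\CP{\mathbb{CP}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newtheorem{theorem}{Proposition}
\newtheorem*{lemma}{Lemma}

\begin{document}
\title{On the dressing method for anti-self-duality equations\\ of Dunajski type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The dressing scheme for the Dunajski equation is extended to all meromorphic
volume forms without zeros. This gives five integrable Lagrangian equations for
one potential, labelled by the partitions of 4. The Dunajski equation is the most
degenerate of them. Together they describe, near a generic point, exactly the
anti-self-dual conformal structures with a Killing spinor of valence four.
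The Riemann problem is proved to be solvable near the vacuum, and every
nondegenerate analytic solution is obtained by dressing. An explicit solution is
shown to lie outside the null-K\"ahler, K\"ahler and Ricci-flat classes.
In six or more variables the hierarchy is reduced to second-order equations
for the potential.
\end{abstract}

\section{Equations of Dunajski type}

Dunajski \cite{Dun} showed that anti-self-dual (ASD) null-K\"ahler metrics are
locally given by
\begin{equation}\label{metric}
g=\d w\,\d x+\d z\,\d y-\Th_{xx}\d z^2-\Th_{yy}\d w^2+2\Th_{xy}\d w\,\d z,
\end{equation}
where
\begin{equation}\label{Dun}
\begin{gathered}
\Th_{wx}+\Th_{zy}+\Th_{xx}\Th_{yy}-\Th_{xy}^2=f,\\
f_{xw}+f_{yz}+\Th_{yy}f_{xx}+\Th_{xx}f_{yy}-2\Th_{xy}f_{xy}=0.
\end{gathered}
\end{equation}
Setting $f=0$ gives the second heavenly equation \cite{Pleb}. Bogdanov, Dryuma
and Manakov \cite{BDM,BDM07} obtained solutions of (\ref{Dun}), and its hierarchy,
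from a nonlinear Riemann problem with volume-preserving data, whose solvability
they assumed. Their volume form has a single pole in the spectral variable, of
order four.

The inverse spectral transform for this hierarchy was developed in \cite{YS}.
Without the volume condition the scheme leads to a system for several unknowns,
which describes general ASD structures \cite{DFK}. Other reductions of that
system, again attached to one singular point, are studied in \cite{B11,B25}.
Several marked points occur in the Ricci-flat case, where there are five heavenly
equations \cite{Schief,DF,KSS}, and in the two-component extension \cite{KS}.
In these works the marked points are constant.

Here we allow the volume form to have any pole divisor of degree four, and let the
poles move. For four simple poles the result is as follows. For a function
$\Th(x^1,x^2,x^3,x^4)$ put
\[
a=\Th_{14}\Th_{23}-\Th_{13}\Th_{24},\quad
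b=\Th_{12}\Th_{34}-\Th_{14}\Th_{23},\quad
c=\Th_{13}\Th_{24}-\Th_{12}\Th_{34}.
\]
If $abc\ne0$, the forms $\omega_i=\d x^i\w\d\Th_i$ (no sum) span the self-dual
2-forms of a conformal structure. This structure is ASD if and only if
\begin{multline}\label{general}
(\Th_{12}\p_3\p_4+\Th_{34}\p_1\p_2)\ln\frac bc
+(\Th_{13}\p_2\p_4+\Th_{24}\p_1\p_3)\ln\frac ca\\
+(\Th_{14}\p_2\p_3+\Th_{23}\p_1\p_4)\ln\frac ab=0 .
\end{multline}
This equation has the Lagrangian $a\ln a+b\ln b+c\ln c$, a Lax pair and a dressing
scheme. Its solutions with constant $a:b:c$ are those of the general heavenly
equation. The other four equations correspond to coinciding poles, and we treat all
five together.

Two of the five are known. Type $(4)$ is (\ref{Dun}), with the twistor description
given in \cite{Dun}. Type $(2,2)$ is the scalar-flat K\"ahler equation; see
\cite{Pon} for its twistor theory and \cite{CPS} for the twistor origin of its
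action. To my knowledge the other three equations are new. The geometry behind
(\ref{general}) has a Riemannian counterpart: bihermitian structures are described
by closed decomposable 2-forms \cite{AGG} and by a generating function
\cite{LRUZ}, and compact ASD examples were built from anticanonical divisors in
\cite{FP}. We also use Gindikin's pencils of 2-forms \cite{Gin}, and the form
(\ref{O0}) below is modelled on Krichever's 2-form for the Whitham hierarchy
\cite{Kri}.

All objects are holomorphic. The manifold $M$ is a neighbourhood of a point $x_0$
and is shrunk when necessary.

\subsection{Lax pair and Lagrangian}

Let $\dim M=4$ and fix $Q(\ka)=\prod_i(\ka-\ka_i)^{m_i}$, with distinct $\ka_i$ and
$\sum m_i=4$. Let $\A$ be the algebra of germs of functions of $\ka$ at the set
$\{\ka_i\}$, taken modulo $Q$. We write $\equiv$ for congruence modulo $Q$, and put
\[
\av{\varphi}=\sum_i\operatorname*{res}_{\ka=\ka_i}\frac{\varphi\,\d\ka}{Q}.
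\]
The fields are three functions $X,P,\La\colon M\to\A$, whose differentials are
taken at fixed $\ka$. We require
\begin{equation}\label{lag}
\av{\varpi}=0,\qquad \varpi=\d X\w\d P.
\end{equation}
When $(X,P)$ is an immersion, this says that $M$ is a Lagrangian submanifold of
$\A^2$, so $X$ and $P$ are given by one generating function $\Th$.

We also require that $\La$ be represented by a univalent germ. Thus the points
$\la_i=\La(\ka_i)$ are distinct and $\La_\ka(\ka_i)\ne0$. Put
$q(\la)=\prod(\la-\la_i)^{m_i}$. Then $q(\La)/Q$ is invertible, and every element of
$\A$ equals $r(\La)$ for a unique polynomial $r$ of degree less than $\deg Q$.

Define a closed 3-form in the variables $(\la,x)$ by
\begin{equation}\label{O0}
\Omega_0=\av{\d\ln(\la-\La)\w\varpi}=\d\la\w\omega(\la)+\beta(\la),
\end{equation}
where
\[
\omega=\av{\frac{\varpi}{\la-\La}}=\frac{\mu_1}{\la^2}+\frac{\mu_2}{\la^3}+\dots,
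\qquad \mu_k=\av{\La^k\varpi},\qquad
\beta=-\av{\frac{\d\La\w\varpi}{\la-\La}}.
\]
Near $\la_i$ define $\ka(\la,x)$ by $\la=\La(\ka)$. Moving the contour of the
residue across this point gives
\begin{equation}\label{polar}
\omega=\frac{\varpi(\ka)}{Q(\ka)\La_\ka(\ka)}+\text{holomorphic},\qquad
\Omega_0=\frac{\d\ka\w\d X\w\d P}{Q(\ka)}+\text{holomorphic}.
\end{equation}
Since $\varpi\w\varpi=0$, the form $q\,\omega\w\omega$ has no poles. It therefore
equals its value $\mu_1\w\mu_1$ at infinity. Our first equation is
\begin{equation}\label{E1}
\mu_1\w\mu_1=0,\qquad\text{equivalently}\qquad\omega\w\omega=0 .
\end{equation}
We call $\omega$, and the fields, \emph{nondegenerate} if in addition
$\mu_2\w\mu_2\neq0$. This makes $(X,P)$ an immersion, and it is equivalent to a
factorization
\begin{equation}\label{theta}
q\,\omega=\theta^1\w\theta^2,\qquad\theta^A=\theta^A_0+\la\theta^A_1,
\end{equation}
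in which the $\theta^A_k$ form a coframe.

To obtain it, write $q\omega=\Sigma_0+\la\Sigma_1+\la^2\Sigma_2$. By (\ref{E1}),
$\Sigma_0$ and $\Sigma_2$ are decomposable, both are orthogonal to $\Sigma_1$ under
the wedge product, and $\Sigma_1^2=-2\Sigma_0\Sigma_2=\mu_2^2\ne0$. Hence
$\Sigma_0=\theta^1_0\w\theta^2_0$ and
$\Sigma_1=\theta^1_0\w\theta^2_1+\theta^1_1\w\theta^2_0$, with $\theta^A_1$ in the
plane of $\Sigma_2$. The value of $\Sigma_1^2$ then gives
$\theta^1_1\w\theta^2_1=\Sigma_2$.

Let $e_{Ak}$ be the dual frame, and put
\[
g=\theta^2_0\theta^1_1-\theta^1_0\theta^2_1,\qquad L_A=e_{A1}-\la e_{A0}.
\]
The vectors $L_1,L_2$ span the null plane $\theta^1=\theta^2=0$. We orient $M$ so
that the forms $\Sigma_k$ are self-dual. They have the same span as the components
of $\varpi$.

By (\ref{polar}), $\theta^1(\La)\w\theta^2(\La)\equiv u\,\d X\w\d P$ with $u$
invertible. Wedging with $\d X$ and with $\d P$ shows that these forms are
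combinations of the $\theta^A(\La)$, and the determinant of the coefficients is
$u^{-1}$. Thus
\begin{equation}\label{span}
\operatorname{span}_\A(\d X,\d P)=
\operatorname{span}_\A\bigl(\theta^1(\La),\theta^2(\La)\bigr).
\end{equation}
Define polynomials $r_A(\la)$ of degree at most three, and the Lax operators, by
\begin{equation}\label{Lax}
r_A(\La)\equiv\d\La\bigl(L_A(\La)\bigr),\qquad \hat L_A=L_A+r_A(\la)\p_\la .
\end{equation}
If $r_A=\sum r_{Ak}\la^k$, then the 1-form
\[
\alpha=\alpha_0+\alpha_1\la+\alpha_2\la^2
=\sum_A\bigl[(r_{A0}+r_{A1}\la+r_{A2}\la^2)\theta^A_1-r_{A3}\la^2\theta^A_0\bigr]
\]
satisfies $\alpha(L_A)=r_A$. Consequently
\begin{equation}\label{dLa}
\d\La-\alpha(\La)=\rho_1\theta^1(\La)+\rho_2\theta^2(\La)+Q\nu
\end{equation}
for some germs of functions $\rho_A$ and of a 1-form $\nu$. In particular
$\d\La\w\varpi\equiv\alpha(\La)\w\varpi$. Together with (\ref{lag}) this gives
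\begin{equation}\label{Omega}
\Omega:=(\d\la-\alpha)\w\omega
=\Omega_0-\av{\frac{\alpha(\la)-\alpha(\La)}{\la-\La}\w\varpi}
=\Omega_0+\gamma,\qquad\gamma=-\alpha_2\w\mu_1 .
\end{equation}
So a 3-form $\gamma$ on $M$ corrects $\Omega_0$ to a decomposable form, whose kernel
is spanned by $\hat L_1,\hat L_2$. Our second equation is
\begin{equation}\label{E2}
\d\gamma=0 .
\end{equation}
A \emph{solution} will mean a nondegenerate solution of (\ref{lag}), (\ref{E1}) and
(\ref{E2}).

Finally, let a prime denote dependence on a second variable $\ka'$, and put
\begin{equation}\label{Lagr}
\mathcal L=\tfrac12\av{\av{G\,\varpi\w\varpi'}'},\qquad
G=\ln\frac{\La-\La'}{\ka-\ka'} .
\end{equation}
We choose a symmetric branch of $G$. Another choice adds a closed form to
$\mathcal L$.

\begin{theorem}\label{P1}
The Euler--Lagrange equation of $\mathcal L$ with respect to $\La$ is (\ref{E1}).
For nondegenerate fields satisfying (\ref{lag}) and (\ref{E1}), the following are
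equivalent:
\begin{enumerate}
\item[(i)] $\d\gamma=0$;
\item[(ii)] $\hat L_1$ and $\hat L_2$ span an integrable distribution;
\item[(iii)] $g$ is anti-self-dual;
\item[(iv)] the Euler--Lagrange equation of $\mathcal L$ with respect to $\Th$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\d\Omega=\d\gamma$, so (i) implies (ii). If (ii) holds, the Frobenius
theorem gives $(\d\la-\alpha)\w\d\Omega=0$. This reads $\d\la\w\d\gamma=0$, which is
(i).

By Penrose's theorem \cite{Pen}, $g$ is ASD if and only if the null planes spanned by
$L_1,L_2$ have an integrable lift to $\CP^1\times M$. Hence (ii) implies (iii).
For the converse, $\theta^B\w\d\Omega=\theta^B\w\d\gamma=0$ because $\dim M=4$.
Differentiating $\theta^B\w\Omega=0$ gives $\d\theta^B\w\Omega=0$, that is,
$\theta^B([\hat L_1,\hat L_2])=0$. For an arbitrary lift we then get
\[
\theta^B\bigl([\hat L_1+s_1\p_\la,\ \hat L_2+s_2\p_\la]\bigr)
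=s_2\delta^B_1-s_1\delta^B_2 .
\]
So only the lift with $s_1=s_2=0$ can be integrable, and (iii) implies (ii).

Now vary $\La$. Write $\delta\La=h(\La)$, where $h$ is a germ at $\{\la_i\}$. Then
\[
\delta G=\frac{h(\La)-h(\La')}{\La-\La'}
=\frac1{2\pi i}\oint\frac{h(\la)\,\d\la}{(\la-\La)(\la-\La')},
\]
and therefore
\[
\delta\mathcal L=\frac1{4\pi i}\oint h\;\omega\w\omega\;\d\la
=\frac{\mu_1\w\mu_1}{4\pi i}\oint\frac{h\,\d\la}{q}.
\]
This proves the first statement. It also shows that $\mathcal L$ does not depend on
the representative of $\La$.

Next vary $X$ and $P$, preserving (\ref{lag}). Then $\delta\varpi=-\d\xi$ with
$\xi=\delta P\,\d X-\delta X\,\d P$, and $\av\xi=\d\chi$. The function $\chi$ is
arbitrary; in a Darboux chart it is $\pm\delta\Th$. Modulo exact forms,
\[
\delta\mathcal L=-\av{\xi\w\eta},\qquad
\eta=\av{\d G\w\varpi'}'=\d\La\w\omega(\La)+\beta(\La).
\]
By (\ref{Omega}), $\beta=-\alpha\w\omega-\gamma$. Using (\ref{dLa}), the identity
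$\theta^A\w\omega=0$ and (\ref{polar}), we find
\[
\eta+\gamma=(\d\La-\alpha(\La))\w\omega(\La)
=\nu\w Q\,\omega(\La)\equiv\nu\w\varpi/\La_\ka .
\]
Since $\xi\w\varpi=0$, it follows that
$\delta\mathcal L=\d\chi\w\gamma=-\chi\,\d\gamma$ modulo exact forms. Thus (iv) is
equivalent to (i).
\end{proof}

\subsection{The five equations}

Near $\ka_i$ put $\sigma=\ka-\ka_i$ and absorb the factor $\sigma^{m_i}/Q$ into $P$.
Then $\av{\varphi\varpi}$ is the sum over the roots of the coefficients of
$\sigma^{m_i-1}$. We solve (\ref{lag}) as follows:
\begin{equation}\label{charts}
\begin{array}{lll}
m_i=4:&X=-z+x\sigma+\Th_y\sigma^2+\Th_w\sigma^3,&
P=w+y\sigma-\Th_x\sigma^2+\Th_z\sigma^3,\\
m_i=3:&X=x^1+x^3\sigma-\Th_2\sigma^2,&P=x^2+\Th_3\sigma+\Th_1\sigma^2,\\
m_i=2:&X=x^1-\Th_2\sigma,&P=x^2+\Th_1\sigma,\\
m_i=1:&X=x^j,&P=\Th_j .
\end{array}
\end{equation}
A second double root uses the indices $3,4$ in place of $1,2$. Each simple root uses
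one of the remaining indices.

These charts cover all nondegenerate fields. Indeed, by (\ref{span}) the
$\sigma^0$ coefficients of $\d X,\d P$ are a basis of the plane spanned by the
$\theta^A(\la_i)$. At a multiple root, the $\sigma^1$ coefficients are a basis modulo
that plane. So the coordinates in (\ref{charts}) are independent for the types $(4)$
and $(2,2)$. At a simple root, a constant unimodular change of $(X,P)$ gives
$\d X(x_0)$ any direction in its plane. A generic choice of these directions makes
the coordinates independent for the other types.

An $x$-dependent M\"obius transformation of $\La$ adds to $G$ a term
$\varphi(\ka)+\varphi(\ka')$, which does not change $\mathcal L$ because of
(\ref{lag}). So $\La$ contains one essential function $f$. We may send the value of
$\La$ at a simple root to infinity, and the terms of $\mathcal L$ involving that root
then drop out.

Write $\varpi=\sum\varpi_k\sigma^k$ at the first root. We have
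$\varpi_0^2=\varpi_0\varpi_1=0$, and $\varpi_1^2=-2\varpi_0\varpi_2$ if $m_1\ge3$.
Expanding (\ref{Lagr}) gives the following table, up to null Lagrangians. The density
is taken relative to $\d w\w\d z\w\d x\w\d y$ in the first row and to
$\d x^1\w\dots\w\d x^4$ in the others.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
type&$\La$ at the roots&$\mathcal L$&density\\\hline
$(4)$&$\sigma+f\sigma^3$&$\frac12f\varpi_2^2+\frac12f^2\varpi_0\varpi_2$&
$\frac12f^2-f(\Th_{wx}+\Th_{zy}+\Th_{xx}\Th_{yy}-\Th_{xy}^2)$\\
$(3,1)$&$\sigma+f\sigma^2,\ \infty$&$f\varpi_1\varpi_2+\frac12f^2\varpi_0\varpi_2$&
$\frac12f^2\Th_{34}+f(\Th_{23}\Th_{34}-\Th_{33}\Th_{24}-\Th_{14})$\\
$(2,2)$&$\sigma,\ 1+f\sigma$&$\frac12\varpi_1^2\ln f+f\varpi_0\,\d x^3\d x^4$&
$a\ln f+f$\\
$(2,1,1)$&$f\sigma,\ 1,\ \infty$&$\frac12\varpi_1^2\ln f-f\varpi_0\omega_3$&
$a\ln f-f\Th_{34}$\\
$(1,1,1,1)$&$0,\ 1,\ f,\ \infty$&$\omega_1\omega_3\ln f+\omega_2\omega_3\ln(f-1)$&
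$b\ln f+c\ln(f-1)$
\end{tabular}
\end{center}
Each density has the form $\sum_k\varphi_k(f)H_k$, where the $H_k$ are constants or
minors of the Hessian of $\Th$. The linearization $D_k$ of such a minor is formally
self-adjoint, because cofactor matrices are divergence-free. Equations (\ref{E1})
and (\ref{E2}) are therefore
\begin{equation}\label{five}
\sum_k\frac{\d\varphi_k}{\d f}\,H_k=0,\qquad\sum_kD_k\,\varphi_k(f)=0 .
\end{equation}
Eliminating $f$ leaves one fourth-order equation for $\Th$.

The first row gives (\ref{Dun}). In that case
\[
\theta^1=-\d z+\la(\d x-\Th_{yy}\d w+\Th_{xy}\d z),\qquad
\theta^2=\d w+\la(\d y+\Th_{xy}\d w-\Th_{xx}\d z),
\]
so $g$ is (\ref{metric}). In the last row $f=-b/a$ and $f-1=c/a$, and we obtain
(\ref{general}). The Gram determinant of $\omega_1,\omega_2,\omega_3$ under the wedge
product is $2abc$, so nondegeneracy means $abc\ne0$.

For constant $f$ the second equation in (\ref{five}) holds identically. The first
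becomes, row by row, the second, modified, first, Husain and general heavenly
equation in the list of \cite{DF}.

\section{Dressing scheme}

Call a 3-form $\Omega$ on $\CP^1\times M$ \emph{admissible} if it has the following
properties. It is closed and decomposable. It is holomorphic except for poles of
orders $m_i$ at distinct finite points $\la_i(x)$. Its $\d\la$-coefficient $\omega$
is nondegenerate in the sense of (\ref{theta}). As we have seen, nondegeneracy is an
open condition. The form (\ref{Omega}) of any solution is admissible, and the
converse also holds.

\begin{lemma}
Let $\Omega$ be admissible. There are $X,P,\La$, with $\La$ univalent and
$\La(\ka_i)=\la_i$, such that $\Omega-\Omega_0$ has no poles at the $\la_i$.
Any such $X,P,\La$ are a solution, and its form (\ref{Omega}) is $\Omega$.
\end{lemma}

\begin{proof}
The kernel of $q\Omega$ is an integrable distribution of rank two. Near
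$(\la_i,x_0)$ choose coordinates $(y^0,y^1,y^2,s^1,s^2)$ with $y$ constant on the
leaves. As $\Omega$ is closed, $\Omega=\rho(y)\,\d y^0\w\d y^1\w\d y^2$. The smooth
hypersurface $\la=\la_i$ is thus a union of leaves, and we may take $y^0$ to be
$\la-\la_i$ times an invertible function. Put $\Psi^0=\ka_i+y^0$, $\Psi^1=y^1$ and
$\Psi^2=\int\rho\,Q(\Psi^0)\,\d y^2$. Then
\begin{equation}\label{normal}
\Omega=\frac{\d\Psi^0\w\d\Psi^1\w\d\Psi^2}{Q(\Psi^0)} .
\end{equation}
Define $\La,X,P$ by
\begin{equation}\label{read}
\la=\La(\Psi^0,x),\qquad\Psi^1=X(\Psi^0,x),\qquad\Psi^2=P(\Psi^0,x).
\end{equation}
By (\ref{polar}), whose derivation did not use (\ref{lag}), $\Omega-\Omega_0$ has no
poles at the $\la_i$.

Take any fields with this property. The $\d\la$-coefficient of $\Omega-\Omega_0$ is
entire and vanishes at infinity, so it is zero. That of $\Omega$ is $O(\la^{-2})$,
which gives (\ref{lag}). Equation (\ref{E1}) and nondegeneracy follow from
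admissibility. The rest of $\Omega-\Omega_0$ is bounded in $\la$, so it is a 3-form
$\tilde\gamma$ on $M$. Both $\Omega_0+\tilde\gamma$ and $\Omega_0+\gamma$ have the
factors $\theta^A$. Hence $\theta^A(\la)\w(\tilde\gamma-\gamma)=0$ for all $\la$.
This gives $\tilde\gamma=\gamma$, and $\d\gamma=\d\Omega=0$.
\end{proof}

Let $D_+$ be a finite union of discs with disjoint closures in the $\la$-plane. Let
$\Gamma$ be its boundary and $D_-$ its exterior in $\CP^1$. The Riemann problem is
\begin{equation}\label{RH}
\boldsymbol\Phi=\mathbf F(\boldsymbol\Psi)\ \text{ on }\Gamma,\qquad
\det\frac{\p\mathbf F}{\p\boldsymbol\Psi}=\frac1{Q(\Psi^0)} .
\end{equation}
The map $\mathbf F$ is given and does not depend on $x$. The unknowns
$\boldsymbol\Psi$ and $\boldsymbol\Phi$ have three components and are holomorphic near
$\overline{D}_+$ and $\overline{D}_-$ respectively. We require that $\Psi^0$ be
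univalent and that $\Psi^0(D_+)$ contain the roots of $Q$. For a family of solutions
parametrized by $M$, the form (\ref{normal}) continues to $D_-$ as
$\d\Phi^0\w\d\Phi^1\w\d\Phi^2$. We call the family nondegenerate if the
$\d\la$-coefficient of this form is nondegenerate.

The vacuum data are
\[
\mathbf F_0=\left(-\frac1{\Psi^0},\ \frac{\Psi^1}{\Psi^0},\
\frac{(\Psi^0)^3\Psi^2}{Q(\Psi^0)}\right).
\]
For $Q=\ka^4$, put $\mathbf S=(1,\Psi^1,\Psi^2)/\Psi^0$ and replace $\la$ by $1/\la$.
Up to the sign of $\Phi^0$, (\ref{RH}) is then the problem of \cite{BDM}.

\begin{theorem}\label{P2}
\begin{enumerate}
\item[(a)] A nondegenerate family of solutions of (\ref{RH}) gives, by (\ref{read}),
a solution of the equation of type $(m_i)$.
\item[(b)] Every solution of that equation is locally obtained in this way.
\item[(c)] Let $D_+$ be the unit disc and $|\ka_i|<1$. Let $\mathbf F$ satisfy the
determinant condition and be sufficiently close to $\mathbf F_0$, uniformly on a fixed
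neighbourhood of $\Gamma\times\{(0,0)\}$. For small $(t^A_k)\in\mathbb C^4$, problem
(\ref{RH}) has a unique solution near $\boldsymbol\Psi=(\la,0,0)$ with
\[
\Psi^0=\la+O(\la^3),\qquad\Psi^A=t^A_0+t^A_1\la+O(\la^2),\quad A=1,2 .
\]
These solutions form a nondegenerate family.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) The continued form is admissible, so the Lemma applies.

(b) Given a solution, put $\hat{\boldsymbol\Psi}=(\ka,X(\ka),P(\ka))$ near $\la_i$,
where $\ka=\ka(\la,x)$. By (\ref{polar}),
\[
Q(\ka)\,\Omega=\d\hat\Psi^0\w\d\hat\Psi^1\w\d\hat\Psi^2+O(q).
\]
The left side does not vanish, so the three differentials are independent. Use the
coordinates $(y,s)$ of the Lemma, in which $O(q)$ means divisibility by
$(y^0)^{m_i}$. Contraction with $\p_s$ gives $\p_s\hat{\boldsymbol\Psi}=O(q)$. Hence
the first integrals $\boldsymbol\Psi(y)=\hat{\boldsymbol\Psi}(y,0)$ differ from
$\hat{\boldsymbol\Psi}$ by $O(q)$.

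Restriction to $s=0$ shows that (\ref{normal}) holds up to a factor
$\rho(\boldsymbol\Psi)=1+O(Q(\Psi^0))$. We remove this factor by adding
$\int(\rho-1)\,\d\Psi^2=O(q)$ to $\Psi^2$. Now (\ref{read}) returns the given fields
modulo $Q$. Let $D_+$ consist of small discs around the points $\la_i(x_0)$.

For the exterior, take a surface $V\subset M$ through $x_0$ tangent to
$L_1(\la_1),L_2(\la_1)$, with coordinates $v^1,v^2$ centred at $x_0$. Null planes
with different $\la$ are transversal. So $\overline D_-\times V$ is transversal to
$\ker\Omega$ along $\overline D_-\times\{x_0\}$. The functions
$\zeta=(\la-\la_1(x_0))^{-1}$, $v^1$, $v^2$ extend from this transversal to first
integrals, and $\Omega=\rho(\zeta,v)\,\d\zeta\w\d v^1\w\d v^2$. Put
$\boldsymbol\Phi=(\zeta,v^1,\int_0^{v^2}\rho\,\d v^2)$.

Along $\Gamma\times\{x_0\}$ both $\boldsymbol\Psi$ and $\boldsymbol\Phi$ are complete
sets of first integrals, and $\boldsymbol\Psi$ is injective on this curve. Hence
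$\boldsymbol\Phi=\mathbf F(\boldsymbol\Psi)$ near it. Comparing the two expressions
for $\Omega$ gives the determinant.

(c) This is the usual deformation argument of twistor theory \cite{Pen}. Let $B$ be
the Banach space of bounded holomorphic functions on a thin annulus around $\Gamma$.
The projection $\Pi$ onto positive powers of $\la$ is bounded on $B$, and the problem
reads $\Pi\,\mathbf F(\boldsymbol\Psi)=0$. Write
\[
\boldsymbol\Psi=(\la,\ t^1_0+t^1_1\la,\ t^2_0+t^2_1\la)
+(\la^2\psi^0,\ \la\psi^1,\ \la\psi^2),\qquad\psi^j\in\Pi B .
\]
The equation is holomorphic in $(\mathbf F,t,\psi)$. For $\mathbf F=\mathbf F_0$ it is
solved by $\psi=0$ for all small $t$. Its derivative in $\psi$ at $(\mathbf F_0,0,0)$
is
\[
\psi\mapsto\bigl(\psi^0,\ \psi^1,\ \Pi(k\psi^2)\bigr),\qquad k=\la^4/Q(\la).
\]
Both $k$ and $1/k$ are holomorphic on $\overline D_-$, so $\Pi k^{-1}$ inverts $\Pi k$
on $\Pi B$. The implicit function theorem gives existence, uniqueness and holomorphic
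dependence on $(\mathbf F,t)$. For $\mathbf F_0$ we have
$\theta^A=\d t^A_0+\la\,\d t^A_1$, and nondegeneracy persists by continuity.
\end{proof}

We now identify the conformal structures obtained. The twistor space of an ASD
structure is the space of leaves of the integrable lift. We use the standard fact
\cite{Hit} that the holomorphic sections of its anticanonical bundle are the quartics
$K_{A'B'C'D'}\pi^{A'}\pi^{B'}\pi^{C'}\pi^{D'}$, where $\pi^{A'}$ are homogeneous
coordinates on $\CP^1$ and
\[
\nabla_{A(A'}K_{B'C'D'E')}=0 .
\]
These Killing spinors of valence four form a finite-dimensional space.

\begin{theorem}\label{P3}
The conformal structure of a solution of type $(m_i)$ has a Killing spinor of valence
four with root multiplicities $(m_i)$. Conversely, an ASD structure with a nonzero
Killing spinor of valence four is given, near each point of a dense open set, by a
solution of the equation of the corresponding type.
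\end{theorem}

\begin{proof}
The form (\ref{Omega}) is closed and its kernel is the integrable lift. It therefore
descends to a meromorphic volume form on the twistor space. By (\ref{theta}) it has no
zeros, including at $\la=\infty$. Its inverse is an anticanonical section whose zeros
are those of $q$.

Conversely, work where the root multiplicities of the quartic are locally constant,
and choose $\la$ so that the roots are finite. The inverse of the section pulls back
to a closed decomposable form $\Omega$ on $\CP^1\times M$. It has no zeros, and its
poles are given by the monic quartic $q$. Let $\theta^A(\la)$ define the null planes of
the given structure. Then $q\omega$ is a multiple of $\theta^1\w\theta^2$ by a factor
with no zeros or poles on $\CP^1$. This factor does not depend on $\la$, so $\Omega$ is
admissible. The Lemma gives a solution with the same null planes, and hence with the
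same conformal structure.
\end{proof}

\subsection{An example}

We construct solutions of (\ref{general}) by quadratures, with an arbitrary function of
two variables. Take $\mathbf n_1,\dots,\mathbf n_4\in\mathbb C^3$ spanning
$\mathbb C^3$, with $\sum\mathbf n_i=0$. Put
\[
\mathbf T(\la)=(0,v^2,v^3)+\sum_{i=1}^4\mathbf n_i\ln(\la-\la_i),\qquad
\la_1=0,\quad\la_2=1 .
\]
The coordinates on $M$ are $\la_3,\la_4,v^2,v^3$. We work near a point where the
$\la_i$ are distinct and $\ell=\sum n^1_i\la_i\neq0$. Outside a large circle $\Gamma$
we use the single-valued branch with $\mathbf T(\infty)=(0,v^2,v^3)$. For $h$
holomorphic near the curve $(T^1,T^2)(\Gamma)$, define
\begin{equation}\label{ex}
S^1=T^1,\qquad S^2=T^2,\qquad
S^3=T^3+\frac1{2\pi i}\oint_\Gamma\frac{h(T^1(\mu),T^2(\mu))}{\mu-\la}\,\d\mu .
\end{equation}
The jump of $S^3$ is $h(S^1,S^2)$, so $\Omega=\d S^1\w\d S^2\w\d S^3$ has no jump.

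Near $\la_i$ we have $\mathbf S=\mathbf n_i\ln(\la-\la_i)+\mathbf s_i+O(\la-\la_i)$.
Choose constant vectors with $\mathbf a_i\times\mathbf b_i=\mathbf n_i$, and put
$x^i=\mathbf a_i\cdot\mathbf s_i$ and $p_i=\mathbf b_i\cdot\mathbf s_i$. The singular
part of $\Omega$ at $\la_i$ is $\d\ln(\la-\la_i)\w\d x^i\w\d p_i$.

For $h=0$ we can write $\mathbf T=\sum\mathbf n_i\ln Z_i$, with $Z_i$ linear in $\la$.
Then $\Omega$ comes from the volume form on $\CP^3$ with simple poles on the four
coordinate planes. Our parameters are local coordinates on the space of lines in
$\CP^3$. Indeed, $\ell\ne0$ makes the zero of $T^1$ at infinity simple, so each nearby
line has a unique parametrization placing the zeros of $Z_1,Z_2,T^1$ at $0,1,\infty$.
Thus $\Omega$ is admissible for $h=0$, and by continuity for small $h$.

For generic $\mathbf a_i$ the $x^i$ are coordinates on $M$. By the Lemma,
\[
\Th=\int\sum_ip_i\,\d x^i
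\]
is well defined and solves (\ref{general}). The next statement shows that such
solutions need not come from any of the degenerate types.

\begin{theorem}\label{P4}
Let $\mathbf n_1=(\sqrt2,\sqrt3,1)$, $\mathbf n_2=(-1,0,0)$, $\mathbf n_3=(0,-1,0)$,
and $h=\varepsilon/T^1$ with small $\varepsilon\ne0$. The resulting ASD structure has,
up to a constant factor, only one Killing spinor of valence four. In particular, its
conformal class contains no Ricci-flat metric, and no null-K\"ahler or K\"ahler metric
with self-dual fundamental form.
\end{theorem}

\begin{proof}
Inside $\Gamma$, and by continuation for all finite $\la$, we have
$S^3_\la=T^3_\la-\varepsilon/\ell$. Dividing by the Killing spinor of $\Omega$
identifies the Killing spinors with the first integrals that are rational in $\la$ and
have at most simple poles, located at the $\la_i$. Call this finite-dimensional space
$W$. The commuting operators $\p/\p v^2$ and $\p/\p v^3$ preserve $W$. On first
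integrals they act as $\p/\p S^2$ and $\p/\p S^3$.

Suppose $W\ne\mathbb C$, and take a joint eigenvector in $W/\mathbb C$. It lifts to a
nonconstant $\phi\in W$ which is either a joint eigenvector or has constant derivatives
in $v^2$ and $v^3$. Put $\psi=\ln\phi$ in the first case and $\psi=\phi$ in the second.
Then
\[
\d\psi=\chi\,\d S^1+k\,\d S^2+l\,\d S^3
\]
with constant $k,l$, and so $\d\chi\w\d S^1=0$. The $\d\la$-component shows that $\chi$
is rational in $\la$, of degree bounded independently of $x$. Near $\la=\infty$ the
function $S^1$ is a coordinate, so $\chi=\chi(S^1)$ for a fixed meromorphic germ
$\chi(s)$ at $s=0$.

Making affine changes of $\la$, we conclude that
\[
\chi\Bigl(\sum_in^1_i\ln(1-\la_i/\la)\Bigr)
\]
is rational of bounded degree for an open set of $(\la_1,\dots,\la_4)\in\mathbb C^4$.
Its Laurent coefficients at infinity are polynomials in the $\la_i$ and $1/\ell$. By
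Kronecker's criterion, their Hankel minors of some fixed size vanish on this open set,
and hence identically. So the function is rational whenever $\ell\ne0$.

Take $\la_1=1$ with the other $\la_i$ zero, and then $\la_2=1$ with the other $\la_i$
zero. We find that $\chi(s)$ is a rational function of $e^{s/\sqrt2}$ and also of
$e^{-s}$. It has the incommensurable periods $2\pi i\sqrt2$ and $2\pi i$, so it is a
constant $j$.

Thus $\psi_\la=jS^1_\la+kS^2_\la+lS^3_\la$. The left side vanishes at infinity, so
$l=0$. Its residues at $\la_1,\la_2,\la_3$ are integers, and they equal
$j\sqrt2+k\sqrt3$, $-j$ and $-k$. Hence $j=k=0$ and $\phi$ is constant, a contradiction.

A null-K\"ahler or ASD Ricci-flat metric locally has a parallel primed spinor. A
K\"ahler metric has a Killing spinor of valence two \cite{Pon,DT}. The fourth power of
the former, or the square of the latter, would be a Killing spinor of valence four with
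a multiple root. The only one available has four simple roots.
\end{proof}

\section{The hierarchy}

Now let $\deg Q=\dim M=N$. Define $\A$, the fields, $\omega$ and $\Omega_0$ as before,
and impose
\begin{equation}\label{hier}
\av\varpi=0,\qquad\omega\w\omega=0 .
\end{equation}
We say that a solution of (\ref{hier}) is nondegenerate of degrees $(N_1,N_2)$, where
$N_1+N_2=N-2$, if
\[
q\omega=\theta^1\w\theta^2,\qquad\theta^A=\sum_{k=0}^{N_A}\theta^A_k\la^k ,
\]
with $\theta^A_k$ a coframe. Let $e_{Ak}$ be the dual frame. The vectors
$L_{Ak}=e_{A,k+1}-\la e_{Ak}$, $0\le k<N_A$, span the kernel of $\omega$. Define
polynomials $r_{Ak}$ of degree less than $N$ by
$r_{Ak}(\La)\equiv\d\La(L_{Ak}(\La))$.

System (\ref{hier}) is algebraic in $\La$ and in the second derivatives of $\Th$.
Unlike (\ref{E1}) in four dimensions, it needs no further equation.

\begin{theorem}\label{P5}
For a nondegenerate solution of (\ref{hier}) with $N_1,N_2\ge2$, all the $r_{Ak}$ have
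degree at most three. There is a closed 3-form $\gamma$ on $M$ such that
$\Omega=\Omega_0+\gamma$ is decomposable. Its kernel is spanned by the operators
$L_{Ak}+r_{Ak}\p_\la$, which are therefore in involution.
\end{theorem}

\begin{proof}
Formulas (\ref{polar}) and (\ref{span}) hold for any $N$. By (\ref{span}), the 2-form
\[
\d\bigl(\theta^2(\La)\bigr)=\sum_n\La^n\d\theta^2_n+\d\La\w\theta^2_\la(\La)
\]
vanishes modulo $Q$ on the pair $L_{1j}(\La)$, $L_{2k}(\La)$. We have
$\theta^2_\la(L_{1j})=0$ and $\theta^2_\la(L_{2k})=\la^k$. Hence
\[
\la^kr_{1j}=-\sum_n\la^n\,\d\theta^2_n(L_{1j},L_{2k})\pmod q,\qquad0\le k<N_2 .
\]
The right side has degree at most $N_2+2$, and $N_2+2\le N-2$ because $N_1\ge2$.

For $k=0$ the congruence is an equality, as both sides have degree less than $N$. If it
is an equality for some $k<N_2-1$, then $\la^{k+1}r_{1j}$ has degree less than $N$, so
it is an equality for $k+1$. The case $k=N_2-1$ gives $\deg r_{1j}\le3$. The same
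argument applies to $r_{2k}$.

Choose a 1-form $\alpha(\la)$ with $\alpha(L_{Ak})=r_{Ak}$. The form
$\Omega=(\d\la-\alpha)\w\omega$ does not depend on this choice, and it has the stated
kernel. The conditions $\alpha(e_{A0})=0$ give a polynomial choice. The computation in
(\ref{Omega}) then shows that $\Omega-\Omega_0=-\alpha\w\omega-\beta$ is polynomial in
$\la$.

Near infinity the vectors $L_{Ak}/\la$ are holomorphic and independent, so there we can
choose $\alpha=O(\la^2)$. Since $\omega=O(\la^{-2})$, the polynomial is bounded. It is
thus a 3-form $\gamma$ on $M$.

A decomposable form $\Omega=\vartheta^0\w\vartheta^1\w\vartheta^2$ satisfies
$\d\Omega\w\vartheta^i\w\vartheta^j=0$. In our case
$\d\gamma\w(\d\la-\alpha)\w\theta^A=0$. The $\d\la$-component gives
$\d\gamma\w\theta^A_k=0$ for all $A$ and $k$. As $N>4$, this forces $\d\gamma=0$.
\end{proof}

\textbf{Remark.} The proof of Proposition \ref{P2} carries over to the hierarchy with
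two changes. In (b), take $V$ tangent to the plane on which each $\theta^A$ vanishes to
order $N_A$ at $\la_1$. In (c), prescribe $\Psi^A$ up to $\la^{N_A}$ and take
\[
\mathbf F_0=\left(-\frac1{\Psi^0},\ \frac{\Psi^1}{(\Psi^0)^{N_1}},\
\frac{(\Psi^0)^{N_1+2}\Psi^2}{Q(\Psi^0)}\right).
\]
The degrees $(N_1,N_2)$ persist under perturbation when $|N_1-N_2|\le1$, because the
bundle $\mathcal O(-N_1)\oplus\mathcal O(-N_2)$ spanned by the $\theta^A$ is then rigid.

For $Q=\ka^N$, put $S^0=1/\Psi^0$ and $S^A=\Psi^A/(\Psi^0)^{N_A}$. Then
$\Omega=-\d S^0\w\d S^1\w\d S^2$ has a single pole. This is the generating relation of
the Dunajski hierarchy \cite{BDM}, restricted to $N$ times.

\subsection{Reduction to four dimensions}

When the roots of $Q$ are simple, (\ref{hier}) is a system for $\Th(x^1,\dots,x^N)$ and
the $\la_i$:
\begin{equation}\label{scatt}
\sum_{j\ne i}\frac{\omega_i\w\omega_j}{\la_i-\la_j}=0,\qquad
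\omega_i=\d x^i\w\d\Th_i,\qquad i=1,\dots,N .
\end{equation}
These are the scattering equations of \cite{CHY}, with the 4-forms
$\omega_i\w\omega_j$ in place of the kinematic invariants.

Take a solution as in Proposition \ref{P5} and fix all but four of the $x^i$. The forms
$\omega_i$ of the fixed variables restrict to zero. So $\Omega$ restricts to a closed
decomposable form with four simple poles, which is admissible wherever $abc\ne0$. By the
Lemma, $\Th$ satisfies (\ref{general}) in every set of four variables for which
$abc\neq0$. The fourth-order equation (\ref{general}) is thus a differential consequence
of the second-order system (\ref{scatt}).

\begin{thebibliography}{99}
\bibitem{Dun} M. Dunajski, Anti-self-dual four-manifolds with a parallel real spinor,
Proc. R. Soc. A 458 (2002) 1205.
\bibitem{Pleb} J.F. Pleba\'nski, Some solutions of complex Einstein equations,
J. Math. Phys. 16 (1975) 2395.
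\bibitem{BDM} L.V. Bogdanov, V.S. Dryuma, S.V. Manakov, On the dressing method for
Dunajski anti-self-duality equation, arXiv:nlin/0612046.
\bibitem{BDM07} L.V. Bogdanov, V.S. Dryuma, S.V. Manakov, Dunajski generalization of the
second heavenly equation: dressing method and the hierarchy, J. Phys. A 40 (2007) 14383.
\bibitem{YS} G. Yi, P.M. Santini, The inverse spectral transform for the Dunajski
hierarchy and some of its reductions I, J. Phys. A 48 (2015) 215203.
\bibitem{DFK} M. Dunajski, E.V. Ferapontov, B. Kruglikov, On the Einstein--Weyl and
conformal self-duality equations, J. Math. Phys. 56 (2015) 083501.
\bibitem{B11} L.V. Bogdanov, Interpolating differential reductions of multidimensional
integrable hierarchies, Theor. Math. Phys. 167 (2011) 705.
\bibitem{B25} L.V. Bogdanov, Differential and other reductions of the self-dual conformal
structure equations, arXiv:2501.12858.
\bibitem{Schief} W.K. Schief, Self-dual Einstein spaces via a permutability theorem for
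the Tzitzeica equation, Phys. Lett. A 223 (1996) 55.
\bibitem{DF} B. Doubrov, E.V. Ferapontov, On the integrability of symplectic
Monge--Amp\`ere equations, J. Geom. Phys. 60 (2010) 1604.
\bibitem{KSS} B.G. Konopelchenko, W.K. Schief, A. Szereszewski, Self-dual Einstein spaces
and the general heavenly equation. Eigenfunctions as coordinates, arXiv:2008.07261.
\bibitem{KS} W. Kry\'nski, A. Sergyeyev, Two-component integrable extension of general
heavenly equation, arXiv:2402.10317.
\bibitem{Pon} M. Pontecorvo, On twistor spaces of anti-self-dual Hermitian surfaces,
Trans. Amer. Math. Soc. 331 (1992) 653.
\bibitem{CPS} K. Costello, N.M. Paquette, A. Sharma, Burns space and holography,
JHEP 10 (2023) 174.
\bibitem{AGG} V. Apostolov, P. Gauduchon, G. Grantcharov, Bihermitian structures on
complex surfaces, Proc. London Math. Soc. 79 (1999) 414.
\bibitem{LRUZ} U. Lindstr\"om, M. Ro\v cek, R. von Unge, M. Zabzine, Generalized K\"ahler
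manifolds and off-shell supersymmetry, Commun. Math. Phys. 269 (2007) 833.
\bibitem{FP} A. Fujiki, M. Pontecorvo, Anti-self-dual bihermitian structures on Inoue
surfaces, J. Differential Geom. 85 (2010) 15.
\bibitem{Gin} S.G. Gindikin, On one construction of hyper-K\"ahler metrics,
Funct. Anal. Appl. 20 (1986) 238.
\bibitem{Kri} I.M. Krichever, The $\tau$-function of the universal Whitham hierarchy,
matrix models and topological field theories, Comm. Pure Appl. Math. 47 (1994) 437.
\bibitem{Pen} R. Penrose, Nonlinear gravitons and curved twistor theory,
Gen. Rel. Grav. 7 (1976) 31.
\bibitem{Hit} N.J. Hitchin, Linear field equations on self-dual spaces,
Proc. R. Soc. A 370 (1980) 173.
\bibitem{DT} M. Dunajski, P. Tod, Four-dimensional metrics conformal to K\"ahler,
Math. Proc. Cambridge Philos. Soc. 148 (2010) 485.
\bibitem{CHY} F. Cachazo, S. He, E.Y. Yuan, Scattering equations and
Kawai--Lewellen--Tye orthogonality, Phys. Rev. D 90 (2014) 065001.
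\end{thebibliography}
\end{document}
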